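# Engineering Dark Soliton Pairs that Survive Super-Polynomially Many Collisions in Ring-Trap Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that density engineering in a thin ring trap can produce counter-propagating dark solitons that survive more collisions than any fixed power of the ratio of ring radius to ring width. The proof treats the full two-dimensional Gross-Pitaevskii equation in the Gaussian ring geometry of Gallucci and Proukakis. It starts from the ground state with the barrier on, includes the switch-off, and allows small smooth density and phase fluctuations with no symmetry. The barrier is explicit, and the result holds for almost all values of its two parameters. In the one-dimensional limit these are the only smooth barriers whose sudden removal releases a single pair and no sound. For mirror-symmetric protocols, the same lifetime holds for a dense set of barrier shapes.

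## 1. Introduction

Ring-shaped condensates are basic elements of atomtronic circuits [1]. Two dark solitons sent in opposite directions around a ring meet twice per revolution, so their usefulness depends on how many collisions they survive. Gallucci and Proukakis [2] generated such pairs numerically by removing a Gaussian barrier. They found solitonic motion when the radial oscillator length $l_{\rm r}$ is below about $1.5$ healing lengths $\xi$. They followed a pair through fourteen collisions, over which its speed rose by about 15%.

Our aim is to prove that a properly shaped barrier gives a pair that keeps its form through at least $(r_0/l_{\rm r})^N$ collisions, for every $N$, once the ring of radius $r_0$ is thin enough.

Soliton generation from a density notch has been studied by inverse scattering and by simulation [3–5], and further simulations in rings appear in [6,7]. The difficulty in following the solitons for long times is that transverse motion breaks one-dimensional (1D) integrability [8]. The rigorous dimension reductions for a closed curve [9] and a toroidal trap [10] give convergence on fixed time intervals, and hence for a fixed number of collisions. Many quasi-periodic solutions of the 1D equation persist under semilinear 1D perturbations [11], but that theorem covers neither a transverse dimension nor prescribed initial data. Stability for all polynomial times is known for plane waves on a flat torus [12]. Results on shorter time scales exist for small finite-gap solutions on the two-torus [13] and for large finite-gap solutions of the KdV equation [14,15].

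Here the solitons have arbitrary size, the trap has continuous spectrum, and the clockwise and anticlockwise modes are exactly resonant. Several ingredients are known. The elliptic two-soliton solution is due to Akhmediev and Ankiewicz [16], and its profile at collision is the kink-antikink crystal of the Gross-Neveu model [17]. We also use actions summed over resonant pairs [18], Kruskal's loop invariants [19], modulation theory [20], and adiabatic decoupling across large spectral gaps [21].

After describing the set-up (Sec. 2), we identify the sound-free barriers (Sec. 3), and then state and prove the main theorem (Sec. 4). Two Appendices contain the non-resonance proof and the linear estimates.

## 2. Physical Set-up and Thin-Ring regime

We measure lengths in units of $r_0$ and energies in units of $\hbar^2/2mr_0^2$, with $\hbar=1$. Put $\varepsilon=l_{\rm r}/r_0$ and $y=(r-1)/\varepsilon$. The trap of [2] is then $\varepsilon^{-2}W(y)$, where
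$$W(y)=W_0\big(1-e^{-y^2/W_0}\big),$$
and $W_0$, twice the trap depth in units of the radial quantum, is fixed. Let $e_0<W_0$ be the lowest eigenvalue of $-\partial_y^2+W$, and $\chi>0$ its normalised eigenfunction. The operator $h=-\partial_y^2+W-e_0$ has a continuous inverse on the Schwartz functions orthogonal to $\chi$.

After rescaling the amplitude and shifting the energy, the Gross-Pitaevskii equation on $\mathbb R^2$ reads
$$i\partial_t\psi=(H+V_{\rm pert})\psi+\varepsilon g|\psi|^2\psi,\qquad H=-\Delta+\varepsilon^{-2}(W-e_0)+\tfrac14, \tag{1}$$
with $g=2/\!\int\chi^4dy$. Solutions lie in $C(H^2)\cap C^1(L^2)$ and continue as long as their $H^2$ norm is bounded [27]. Inner products and the $L^2$ norm $\|\cdot\|$ use $d\theta/2\pi$, and are antilinear in the first slot.

The barrier is removed according to
$$V_{\rm pert}=\beta(t/\varepsilon)\,(B+\delta b_1)+\frac{\delta}{\varepsilon}\,\beta'(t/\varepsilon)\,b_2 . \tag{2}$$
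Here $\beta$ is smooth and real, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The ramp is thus sudden for the azimuthal motion and slow for the radial motion. The functions $B,b_1,b_2$ are real, bounded on $\mathbb R^2$, and smooth near $r=1$. We absorb the chemical potential into $B$. The initial state is the ground state, that is, the positive minimiser of
$$E[\psi]=\langle\psi,(H+B+\delta b_1)\psi\rangle+\tfrac12\varepsilon g\,\|\,|\psi|^2\|^2 .$$

There are three control parameters:

- **The target profile** $q(\theta)>0$. We choose
$$B(1,\theta)=q''/q-2q^2, \tag{3}$$
which makes $q$ the 1D ground state. Fixing $q$ fixes $r_0/\xi$.
- **The width** $\varepsilon$, which is therefore proportional to $l_{\rm r}/\xi$.
- **The fluctuation level** $\delta=\varepsilon^\sigma$, with any fixed $0<\sigma\le1$. The term $b_1$ distorts the density, and $b_2$ imprints a phase error.

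Let $\eta(r)$ be a smooth cut-off equal to $1$ for $|r-1|\le\frac14$ and to $0$ for $|r-1|\ge\frac12$. For a function $\phi(\theta,y)$ write $\mathcal E\phi=(\varepsilon r)^{-1/2}\eta\,\phi$. Where $\eta=1$, substituting $\psi=\mathcal E\phi$ in (1) gives
$$\partial_t\phi=-i\varepsilon^{-2}h\phi+F(\phi)-iV_{\rm pert}\phi,\qquad F(\phi)=\frac{i(\partial_\theta^2+\frac14)\phi}{(1+\varepsilon y)^2}-\frac i4\phi-\frac{ig|\phi|^2\phi}{1+\varepsilon y}. \tag{4}$$
We split $\phi=\chi\phi^\parallel+\phi^\perp$, where $\phi^\parallel=\int\chi\phi\,dy$.

Let $\mathcal S$ be the space of functions that are smooth in $\theta$ and Schwartz in $y$. On bounded subsets of $\mathcal S$, the cut-off causes errors $O(\varepsilon^\infty)$, and the coefficients of (4) can be Taylor expanded in $\varepsilon$ to any order. All constants below are independent of $\varepsilon$.

## 3. Dynamics at $\varepsilon=0$

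To leading order $\phi=\chi u$, and after the release
$$i\partial_tu=-\partial_\theta^2u+2|u|^2u,\qquad u(0)=q. \tag{5}$$
This flow preserves the band spectrum of the Zakharov-Shabat operator
$$\begin{pmatrix}-i\partial_\theta&u\\ \bar u&i\partial_\theta\end{pmatrix},$$
whose gaps are labelled by $n\in\mathbb Z$. We use the following known facts on its Birkhoff coordinates $z=(z_n)$ [22–24,11].

1. For every integer $s\ge0$, the map $z\mapsto u=U(z)$ is a real-analytic symplectic diffeomorphism from the sequences with $|z|_s^2=\sum(1+n^2)^s|z_n|^2<\infty$ onto $H^s$.
2. The actions $I_n=|z_n|^2$ and the spectrum determine each other, and $I_n=0$ exactly when gap $n$ is closed. The mass is $\sum I_n$ and the angular momentum is $\sum nI_n$.
3. The energy $\mathcal H$ is an analytic function of the actions, and (5) becomes $i\dot z_n=\omega_nz_n$ with $\omega_n=\partial\mathcal H/\partial I_n$. The sequence $\omega_n-n^2$ is bounded.
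4. Reflection $\theta\to-\theta$ acts as $z_n\to z_{-n}$, and complex conjugation as $z_n\to\bar z_{-n}$.

In particular, a real $q$ has $I_n=I_{-n}$ and $\omega_n=\omega_{-n}$.

### 3.1 Sound-Free Pairs

A uniform condensate has only gap $0$ open. A single counter-propagating pair without sound has exactly the gaps $0,\pm1$ open, the two bands between them being the two solitons.

Let sn, cn, dn be the Jacobi functions of modulus $0<k<1$ and quarter period $K$. For $0<\tau<K$ and $\kappa=K/\pi$, define
$$q_{k,\tau}(\theta)=\kappa f(\kappa\theta),\qquad f(x)=\frac{\mathrm{cn}\,\tau\ \mathrm{dn}\,\tau}{\mathrm{sn}\,\tau}+k^2\,\mathrm{sn}\,\tau\ \mathrm{sn}(x+\tfrac\tau2)\,\mathrm{sn}(x-\tfrac\tau2). \tag{6}$$

**Proposition 1.** *A smooth positive $q$ has exactly the gaps $0,\pm1$ open if and only if it is a rotation of some $q_{k,\tau}$ with*
$$\mathrm{cn}\,\tau+\mathrm{dn}\,\tau>1. \tag{7}$$

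*Proof.* For real $q$, the square of the Zakharov-Shabat operator splits into the Hill operators $-\partial_\theta^2+q^2\pm q'$. The $n$th gap of either corresponds to the gaps $\pm n$. The addition theorems give
$$f^2\pm f'=2k^2\mathrm{sn}^2(x\pm\tfrac\tau2)+\mathrm{sn}^{-2}\tau-1-k^2 .$$
The Lamé operator $-\partial_x^2+2k^2\mathrm{sn}^2x$ has spectrum $[k^2,1]\cup[1+k^2,\infty)$, with only its first gap open [25]. Hence the spectrum for $q_{k,\tau}$ is
$$\frac{\mathrm{sn}\,\tau}{\kappa}\,|\lambda|\in[\mathrm{cn}\,\tau,\mathrm{dn}\,\tau]\cup[1,\infty). \tag{8}$$
The function $f$ is even, $2K$-periodic and increasing on $(0,K)$. Its minimum is $f(0)=(\mathrm{cn}\,\tau+\mathrm{dn}\,\tau-1)/\mathrm{sn}\,\tau$, so positivity is equivalent to (7).

Conversely, suppose that $q>0$ has exactly these gaps open. By Hochstadt's theorem [26], a Hill potential with only its first gap open is a translate of $2\kappa^2k^2\mathrm{sn}^2\kappa\theta$ plus a constant. This applies to $q^2+q'$.

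The function $\exp\int q$ is a zero-energy Floquet solution with multiplier greater than one. Since it is also positive, the spectrum starts above zero, at $\kappa^2\mathrm{cn}^2\tau/\mathrm{sn}^2\tau$ for a unique $\tau\in(0,K)$. After a rotation, $q$ and $q_{k,\tau}$ therefore give the same Hill potential. The mean of $f$ is the first term in (6) plus the Jacobi zeta function of $\tau$, and so is positive. Uniqueness of the growing Floquet solution now gives $q=q_{k,\tau}$. ∎

Differentiating (6) shows that the barrier (3) is
$$B(1,\theta)=\frac{4\kappa^3\,\mathrm{cn}\,\tau\ \mathrm{dn}\,\tau}{\mathrm{sn}^3\tau\ \,q_{k,\tau}(\theta)}-2\kappa^2\big(3\,\mathrm{sn}^{-2}\tau-1-k^2\big). \tag{9}$$
Up to a constant, the laser intensity should be inversely proportional to the square root of the target density.

On a large ring ($k\to1$), the profile $f$ tends to $\coth\tau-\tanh(x+\frac\tau2)+\tanh(x-\frac\tau2)$. This is the moment of collision of two dark solitons moving at $\pm c\,\mathrm{sech}\,\tau$, where $c$ is the sound speed [16]. Condition (7) then says that the speeds available without sound are those above $c/2$.

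### 3.2 Non-Resonant Profiles

Call $q$ a *$d$-profile* ($d\ge1$) if it is positive and even, and its open gaps are exactly those with $|n|\le d$. Put $\nu_n=\omega_n-\omega_0$. We say that $q$ is *non-resonant* if for every $j$ there are $c_j,s_j>0$ such that
$$\Big|\sum_{n\ge1}m_n\nu_n\Big|\ge c_j\,|m|_*^{-s_j},\qquad |m|_*=\sum_{n\ge1}n|m_n|, \tag{10}$$
for all integer sequences $m\neq0$ with at most $j$ non-zero entries.

**Proposition 2.** *For each $d$, condition (10) holds for almost every $(I_0,\dots,I_d)\in(0,\infty)^{d+1}$.*

The proof is in Appendix A. It has two consequences.

First, $q_{k,\tau}$ is non-resonant for almost every $(k,\tau)$ satisfying (7). Indeed, $(k,\tau)\mapsto(I_0,I_1)$ is analytic, and is injective by (8). Its Jacobian therefore vanishes only on a null set, so preimages of null sets are null.

Second, non-resonant profiles are dense among smooth positive even functions, in every $C^s$ norm. Such a function has real coordinates $z_n=z_{-n}$, which we can truncate and then perturb slightly. By (3), the corresponding barriers approximate every smooth even barrier that has a positive 1D ground state, including a periodised Gaussian.

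## 4. Dynamics at $\varepsilon>0$

Near the invariant torus through a $d$-profile $q$, we use coordinates $X=(\vartheta,a,\zeta)$ defined by
$$z_n=\sqrt{I_n+a_n}\,e^{i\vartheta_n}\quad(|n|\le d),\qquad z_n=\zeta_n\quad(|n|>d).$$
From now on $I_n$ and $\omega_n$ denote the values at $q$. We write $U(\vartheta)$ for $U(X)$ at $a=\zeta=0$, and $q=U(\vartheta^0)$.

**Theorem.** *Let $q$ be a non-resonant $d$-profile and let $B$ satisfy (3). Assume that either*

*(a) $d=1$, or*

*(b) $B$, $b_1$ and $b_2$ are even in $\theta$.*

*For every $\sigma\in(0,1]$ and $N\ge1$ there are $C,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, the solution of (1)–(2) starting from the ground state satisfies*
$$\big\|\psi(t)-\mathcal E[\chi U(\vartheta(t))]\big\|+\varepsilon^{1/2}\big\|\psi(t)-\mathcal E[\chi U(\vartheta(t))]\big\|_\infty\le C\varepsilon^\sigma \tag{11}$$
*for all $\varepsilon\le t\le\varepsilon^{-N}$. Here $|\vartheta(\varepsilon)-\vartheta^0|\le C\varepsilon^\sigma$ and $|\dot\vartheta_n+\omega_n|\le C\varepsilon^\sigma$.*

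Both terms in (11) are relative errors, since the peak of $|\psi|$ is of order $\varepsilon^{-1/2}$. The condensate thus stays uniformly close to the product of the radial ground state and a 1D state with the same spectrum as $q$. This excludes snaking, shedding and decay of the solitons.

**Corollary.** *For almost every $(k,\tau)$ satisfying (7), for all $b_1,b_2,\sigma,N$, and for all sufficiently small $\varepsilon$, the pair released from the barrier (9) survives at least $\varepsilon^{-N}$ collisions. At each of them the initial state recurs, up to a rotation, a constant phase and a relative error $O(\varepsilon^\sigma)$.*

*Proof.* Constant phases and rotations shift $\vartheta_n$ by $\alpha+n\theta_0$. So $U(\vartheta)$ is a copy of $q$ whenever $\vartheta_1+\vartheta_{-1}-2\vartheta_0$ returns, modulo $2\pi$, to its value at $\vartheta^0$. This angle moves at the rate $-2\nu_1+O(\varepsilon^\sigma)$, and $\nu_1\ne0$ by (10). Apply the Theorem with $N+1$. ∎

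The rest of this section proves the Theorem. We fix
$$L=2N+2,\qquad M=5N+7 .$$

### 4.1 'Normal Form' Method

Let $T(\vartheta)=dU(\vartheta,0,0)$, acting on vectors $\Xi=(\Xi^\vartheta,\Xi^a,\Xi^\zeta)$, and write $|\Xi|=|\Xi|_0$. Let $\mathcal L$ be the linearisation at $U(\vartheta)$ of the vector field of (5). Linearising the Birkhoff equations gives
$$-\omega\cdot\partial_\vartheta T+T\mathcal A=\mathcal LT,\qquad \mathcal A\Xi=\big(-\omega'\Xi^a,\ 0,\ (-i\omega_n\Xi^\zeta_n)\big), \tag{12}$$
where $\omega'=(\partial\omega_n/\partial I_j)_{|n|,|j|\le d}$.

Let $\mathfrak s$ be the space of rapidly decreasing sequences. By a *polynomial* we mean a continuous polynomial in $\varepsilon$, $a$ and $\zeta,\bar\zeta\in\mathfrak s$, whose values are smooth functions of $\vartheta$ into $\mathcal S$ or $\mathfrak s$. Continuity has a simple meaning for the coefficient of a monomial containing $e^{i\ell\cdot\vartheta}\zeta^\mu\bar\zeta^{\mu'}$. Each seminorm of that coefficient, times any power of $|\ell|$, is bounded by a constant times some power of the largest index in $\mu,\mu'$.

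We give $a$ and $\zeta$ degree one, and $\varepsilon$ degree two. For $n\ge0$, let $\rho_n^\alpha$ be the map that multiplies both $z_n$ and $z_{-n}$ by $e^{i\alpha}$. Let $Z_0=(-\omega,0,(-i\omega_n\zeta_n))$.

**Lemma 1.** *There are formal series of homogeneous polynomials, $\Psi=\sum_{j\ge0}\Psi_j$ and $Z=Z_0+\sum_{j\ge1}v_j$, such that*
$$d\Psi\cdot Z=-i\varepsilon^{-2}h\Psi+F(\Psi) \tag{13}$$
*and $Z$ commutes with every $\rho_n^\alpha$. They begin with*
$$\Psi_0=\chi U(\vartheta),\qquad\Psi_1=\chi T(0,a,\zeta),\qquad v_1=(-\omega'a,0,0).$$

*Proof.* The stated terms solve the parallel part of (13) in degrees $0$ and $1$, by (12). For $j\ge2$ write $\Psi_j=\chi T\Xi_j+\Psi_j^\perp$.

The perpendicular part of (13) is $h\Psi^\perp=i\varepsilon^2[d\Psi\cdot Z-F(\Psi)]^\perp$. It determines $\Psi_j^\perp$ from terms of degree $j-4$, and makes it divisible by $\varepsilon^2$. By (12), the parallel part in degree $j$ is
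$$d\Xi_j\cdot Z_0-\mathcal A\Xi_j+v_j=f_j, \tag{14}$$
where $f_j$ is a polynomial built from terms already found.

Give a monomial the charge $(\ell_n)_{n\in\mathbb Z}$, where $\ell_n=\mu_n-\mu'_n$ for $|n|>d$. In the component $\zeta_n$, subtract one from $\ell_n$. Apart from the triangular term $\omega'\Xi^a$, the operator acting on $\Xi_j$ in (14) multiplies the monomial by $-i\sum\ell_n\omega_n$.

By induction, invariance under constant phases allows only charges with $\sum\ell_n=0$. For these,
$$\sum_n\ell_n\omega_n=\sum_{n\ge1}(\ell_n+\ell_{-n})\nu_n .$$
Let $v_j$ consist of the terms of $f_j$ with $\ell_n+\ell_{-n}=0$ for all $n\ge1$. They also have $\ell_0=0$, so they commute with every $\rho_n^\alpha$. For the other terms we solve (14) by division, treating the $a$-component before the $\vartheta$-component. By (10), division costs only a fixed power of $|\ell|$ and of the indices involved. Hence $\Xi_j$ is again a polynomial. ∎

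We truncate both series at a degree $P$ with $\sigma(P-5)\ge2M$, keeping the names $\Psi$ and $Z=Z_0+v$. The error in (13) then has degree at least $P-3$. Put
$$\Phi=\mathcal E\Psi,\qquad \mathbf F(\psi)=-i(H\psi+\varepsilon g|\psi|^2\psi),\qquad R=d\Phi\cdot Z-\mathbf F(\Phi).$$

The estimates (15) below involve finitely many seminorms of finitely many polynomials. All of these are controlled by one norm $|\cdot|_{s_0}$, with $s_0\ge2$. Having fixed $s_0$, we set
$$\Lambda=\big\lfloor\delta^{-1/(4s_0+4)}\big\rfloor,\qquad \mathcal O=\{X:\ \zeta_n=0\text{ for }|n|>\Lambda,\ \ |a|+|\zeta|_{s_0}\le\delta^{1/2}\}.$$
Let $A_n=(|\zeta_n|^2+|\zeta_{-n}|^2)^{1/2}$. By symmetry $v^\zeta_{\pm n}$ vanishes when $A_n=0$, so $Z$ preserves the condition $\zeta_n=0$ for $|n|>\Lambda$.

On $\mathcal O$ a term of degree $j$ is $O(\delta^{j/2})$, and tangent vectors satisfy $|\Xi|_{s_0}\le C\delta^{-1/4}|\Xi|$. Hence, on $\mathcal O$,
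$$\begin{gathered}\Psi(X)=\chi U(X)+O(\delta),\qquad \|d\Phi\,\Xi-\mathcal E[\chi T\Xi]\|\le C\delta^{1/4}|\Xi|,\\ \|d\Psi\,\Xi\|_\infty\le C\Lambda^{s_0}|\Xi|,\qquad\|d^2\Phi\|\le C\delta^{-1/2},\qquad \|R\|+\|dR\|\le C\varepsilon^M,\\ |v-v_1|\le C\delta,\qquad\|d(v-v_1)\|\le C\delta^{1/4}.\end{gathered} \tag{15}$$
The first estimate holds in $H^2$ of $(\theta,y)$, together with its $\vartheta$-derivatives. Operator norms refer to $|\cdot|$ and $L^2$. The last estimate gives
$$|v^\zeta_{\pm n}|\le C\delta^{1/4}A_n. \tag{16}$$

The modes not described by $\mathcal O$ are controlled by the next lemma, proved in Appendix B. Let $\Pi$ be the spectral projection of $H$ onto energies below $\Lambda^2+\Lambda$.

**Lemma 2.** *The following hold as $\varepsilon\to0$.*

*(i) Below $(\Lambda+\frac32)^2$, the spectrum of $H$ consists of one eigenvalue $n^2+o(1)$ for each angular momentum $|n|\le\Lambda+1$. The eigenfunction is $\mathcal E[\chi e^{in\theta}]+o(1)$ in $L^2$. Both errors are uniform in $n$.*

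*(ii) For each $\vartheta$ and each $f$ in the range of $\Pi$, there is $\Xi$ tangent to $\mathcal O$ with $|\Xi|\le C\|f\|$ and $\|\mathcal E[\chi T\Xi]-f\|\le o(1)\|f\|$.*

*(iii) Let $V_1$ (real) and $V_2$ be smooth functions of $(t,\mathbf r)$ which, with each of their time derivatives, are bounded independently of $\varepsilon$. For every $m$ there are real quadratic forms*
$$Q_t(w)=\|(1-\Pi)w\|^2+O(\Lambda^{-1})\|w\|^2$$
*such that every $L^2$ solution of $i\partial_tw=Hw+V_1w+V_2\bar w+f$ satisfies*
$$\Big|\frac{d}{dt}Q_t(w)\Big|\le C_m\big(\Lambda^{-m}\|w\|^2+\|w\|\,\|f\|\big).$$

We shall also use Agmon's inequality on $\mathbb R^2$,
$$\|w\|_\infty^2\le C\|w\|\,\|w\|_{H^2}. \tag{17}$$

### 4.2 Release from the barrier

**Lemma 3.** *For small $\varepsilon$, the ground state exists and is unique. At the end of the ramp, $\|\partial_t\psi(\varepsilon)\|\le C\varepsilon^{-1}$ and $\|\psi(\varepsilon)\|_{H^2}\le C\varepsilon^{-2}$. There is $X_1\in\mathcal O$ with*
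$$\|\psi(\varepsilon)-\Phi(X_1)\|\le C\varepsilon^M,\qquad |X_1-(\vartheta^0,0,0)|_s\le C_s\delta\quad\text{for every }s.$$

*Proof. Expansion.* Put $t'=t/\varepsilon$ and $\tilde F=F-iV_{\rm pert}$. Equation (4) becomes
$$\partial_{t'}\phi^\parallel=\varepsilon\tilde F(\phi)^\parallel,\qquad h\phi^\perp=i\varepsilon\partial_{t'}\phi^\perp-i\varepsilon^2\tilde F(\phi)^\perp. \tag{18}$$
We expand in powers of $\varepsilon$ and $\delta$. For $t'\le0$ we seek a real static series starting with $\chi q$. At each order, the second equation gives $\phi^\perp$. The condition $\tilde F^\parallel=0$ gives $\phi^\parallel$ on inverting
$$-\partial_\theta^2+B(1,\theta)+6q^2\ge4\min q^2>0 .$$
The series $\varepsilon\tilde F$ has no constant term, so (18) continues the expansion, order by order, to $0\le t'\le1$.

Truncating at high order gives $\phi^{\rm in}=\chi q+O(\delta)$. It is static for $t'\le0$, and solves (18) up to $O(\varepsilon^{M+2})$ in $\mathcal S$, with all $t'$-derivatives.

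*Ground state.* For $j=1,3$, consider $H+B+\delta b_1+j\varepsilon g(\mathcal E\phi^{\rm in}(0))^2$. The potentials added to $H$ are uniformly bounded, and their matrix elements between the eigenfunctions of Lemma 2(i) converge. So the two lowest eigenvalues converge to those of $-\partial_\theta^2+B(1,\theta)+2jq^2$.

For $j=3$ the operator is therefore uniformly positive, and its inverse from $L^2$ to $H^2$ has norm $O(\varepsilon^{-2})$. As $M>4$, the contraction principle gives an exact real static solution $\psi_0$. It lies within $O(\varepsilon^M)$ of $\mathcal E\phi^{\rm in}(0)$ in $L^2$, and within $O(\varepsilon^{M-2})$ in $H^2$.

Now $\psi_0$ is a zero mode of $H_-=H+B+\delta b_1+\varepsilon g\psi_0^2$. By the case $j=1$, the second eigenvalue of $H_-$ is positive. Thus $H_-\ge0$ and $\psi_0>0$. The identity
$$E[\psi]-E[\psi_0]=\langle\psi,H_-\psi\rangle+\tfrac12\varepsilon g\,\big\||\psi|^2-\psi_0^2\big\|^2$$
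shows that $\psi_0$ is the unique ground state.

*Ramp.* As long as $t\le\varepsilon$ and $\|\psi-\mathcal E\phi^{\rm in}\|_\infty\le1$, the function $\varepsilon|\psi|^2$ is bounded. Gronwall's inequality, applied to the difference and to the time derivative of (1), gives
$$\|\psi-\mathcal E\phi^{\rm in}\|\le C\varepsilon^M,\qquad\|\partial_t\psi\|\le C\int_0^\varepsilon\|\partial_tV_{\rm pert}\|_\infty\,dt\le C\varepsilon^{-1}.$$
Equation (1) then gives $\|\psi\|_{H^2}\le C\varepsilon^{-2}$. By (17), the assumed bound persists up to $t=\varepsilon$.

*Matching.* Starting from $(\vartheta^0,0,0)$, iterate
$$X\mapsto X+T(\vartheta^0)^{-1}\big[\phi^{\rm in}(1)-\Psi(X)\big]^\parallel .$$
By induction, the $j$th increment is $O(\delta^j)$ in every norm $|\cdot|_s$. After finitely many steps, the parallel parts agree up to $O(\varepsilon^M)$ in $C^\infty$. Deleting the entries with $|n|>\Lambda$ costs $O(\Lambda^{-\infty})=O(\varepsilon^\infty)$, and this defines $X_1$.

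At $t'=1$, compare $\phi^{\rm in}$ with $\Psi$ along the $Z$-trajectory through $X_1$. Both solve (18) there with $V_{\rm pert}=0$, up to $O(\varepsilon^M)$ with all derivatives. Suppose that their difference and all its $t'$-derivatives at this point are $O(\varepsilon^j)$ in $\mathcal S$, as is true for $j=0$.

Then (18) improves the bound to $O(\varepsilon^{j+1}+\varepsilon^M)$ for the perpendicular part with all its derivatives, and for all derivatives of positive order of the parallel part. The parallel part itself is $O(\varepsilon^M)$ by construction. Induction gives $\phi^{\rm in}(1)-\Psi(X_1)=O(\varepsilon^M)$. ∎

### 4.3 Full nonlinear evolution

For $t\ge\varepsilon$ we write
$$\psi=\Phi(X)+w,\qquad \mathrm{Im}\langle d\Phi(X)\Xi,w\rangle=0\quad\text{for all }\Xi\text{ tangent to }\mathcal O. \tag{19}$$
Since $T$ is symplectic, (15) shows that the form $\mathrm{Im}\langle d\Phi\,\Xi,d\Phi\,\Xi'\rangle$ is uniformly non-degenerate. The implicit function theorem and Lemma 3 give (19) at $t=\varepsilon$, with $|X-X_1|+\|w\|\le C\varepsilon^M$. The decomposition continues in a $C^1$ way as long as
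$$X(t)\in\mathcal O,\qquad\|w\|+\|w\|_\infty\le\varepsilon^L. \tag{20}$$
By (17), these conditions hold strictly at $t=\varepsilon$. We assume them on $[\varepsilon,t_*]$, where $t_*\le\varepsilon^{-N}$, and show that they hold strictly there.

*Step 1: modulation.* Put $e=\dot X-Z(X)$. Then
$$\partial_tw=d\mathbf F(\Phi)w+\mathcal N-R-d\Phi\,e,\qquad\|\mathcal N\|\le C\varepsilon^L\|w\|, \tag{21}$$
where $\mathcal N$ collects the quadratic and cubic terms. Differentiating the definition of $R$ gives
$$d^2\Phi(Z,\Xi)=d\mathbf F(\Phi)\,d\Phi\,\Xi-d\Phi\,dZ\,\Xi+dR\,\Xi .$$
Now differentiate the constraint in (19) in time. The terms containing $d\mathbf F$ cancel because $\mathbf F$ is Hamiltonian, and the term containing $dZ$ vanishes by (19). What remains is
$$\mathrm{Im}\langle d\Phi\,\Xi,d\Phi\,e\rangle=\mathrm{Im}\langle d\Phi\,\Xi,\mathcal N-R\rangle+\mathrm{Im}\langle dR\,\Xi+d^2\Phi(e,\Xi),w\rangle .$$
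Non-degeneracy and (15) give
$$|e|\le C(\varepsilon^L\|w\|+\varepsilon^M)\le C\varepsilon^{2L}. \tag{22}$$

*Step 2: almost conserved actions.* For $0\le n\le\Lambda$, let $\gamma(\alpha)=\Phi(\rho_n^\alpha X)$ and
$$\mathcal J_n(X)=\frac1{2\pi}\int_0^{2\pi}\mathrm{Im}\langle\gamma,\partial_\alpha\gamma\rangle\,d\alpha .$$
Integration by parts gives $\dot{\mathcal J}_n=\pi^{-1}\int\mathrm{Im}\langle\dot\gamma,\partial_\alpha\gamma\rangle\,d\alpha$. Because $Z$ commutes with $\rho_n^\alpha$, we have $\dot\gamma=\mathbf F(\gamma)+O(\varepsilon^M+|e|)$. The quantity $\mathrm{Im}\langle\mathbf F(\gamma),\partial_\alpha\gamma\rangle$ is half the $\alpha$-derivative of the barrier-free energy, so it integrates to zero. Hence $\mathcal J_n$ changes by at most $C\varepsilon^{2L-N}$ on $[\varepsilon,t_*]$, uniformly in $n$.

For $n>d$, subtract from $\gamma$ its value at $\zeta_{\pm n}=0$, which does not change $\mathcal J_n$. The estimate on $d\Phi$ in (15) and symplecticity of $T$ give $\mathcal J_n=A_n^2\,(1+O(\delta^{1/4}))$. Therefore
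$$A_n(t)\le2A_n(X_1)+C\varepsilon^{N+2}. \tag{23}$$
It follows that $|\zeta|_{s_0}\le C\delta+C\Lambda^{s_0+1}\varepsilon^{N+2}\le C\delta$.

For $n\le d$ we use $\Psi=\chi U+O(\delta)$ and the invariance of loop integrals under $U$. This gives
$$\mathcal J_0=I_0+a_0+O(\delta),\qquad\mathcal J_n=2I_n+a_n+a_{-n}+O(\delta)\quad(1\le n\le d).$$
So $a_0$ and $a_n+a_{-n}$ stay $O(\delta)$. The differences $a_n-a_{-n}$ are controlled as follows.

- In case (a), the angular momentum of $\Phi(X)$ equals $a_1-a_{-1}+O(\delta)$. It is conserved by $\mathbf F$, so its time derivative is $O(\varepsilon^M+|e|)$.
- In case (b), $\psi$ stays even in $\theta$, so $U(X)$ is within $O(\delta)$ in $L^2$ of an even function. Even functions have symmetric actions, and the actions are Lipschitz near the torus.

In both cases,
$$|a|+|\zeta|_{s_0}\le C\delta, \tag{24}$$
and $X$ stays strictly inside $\mathcal O$.

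*Step 3: smoothing in time.* At each time $t_j=\varepsilon+j\le t_*$, shrink the pairs $(\zeta_n,\zeta_{-n})$ of $X(t_j)$ where necessary, so that $A_n\le2A_n(X_1)$. By (23) this moves the point by $O(\Lambda\varepsilon^{N+2})$. Let $\tilde X_j(t)$ be the $Z$-trajectory through the new point, for $|t-t_j|\le2$.

By (15), (16) and Lemma 3, this trajectory stays in $\mathcal O$ and in a fixed bounded subset of $\mathfrak s$. Since $Z$ and $\Psi$ are polynomials, every time derivative of $\Psi(\tilde X_j(t))$ is uniformly bounded.

The flow of $Z_0$ is an isometry and $dv$ is bounded. So (22) and Gronwall's inequality give $|\tilde X_j-X|\le C\Lambda\varepsilon^{N+2}$ wherever both are defined. By (15), $\|\Psi(\tilde X_j)-\Psi(X)\|_\infty\le C\varepsilon^{N+1}$.

We glue the functions $2\varepsilon g|\Phi(\tilde X_j)|^2$ and $\varepsilon g\Phi(\tilde X_j)^2$ with a partition of unity in time. The resulting $V_1,V_2$ satisfy the hypotheses of Lemma 2(iii), and
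$$\big\|V_1-2\varepsilon g|\Phi(X)|^2\big\|_\infty+\big\|V_2-\varepsilon g\Phi(X)^2\big\|_\infty\le C\varepsilon^{N+1}. \tag{25}$$
Choose $m$ in that lemma so that $\Lambda^{-m}\le\varepsilon^{N+1}$.

*Step 4: the $L^2$ bound.* Apply Lemma 2(ii) to $i\Pi w$, and insert the resulting $\Xi$ in (19). This gives $\|\Pi w\|\le o(1)\|w\|$, so $Q_t(w)=(1+o(1))\|w\|^2$.

By (21), (22) and (25), $w$ solves the equation of Lemma 2(iii) with $\|f\|\le C(\varepsilon^{N+1}\|w\|+\varepsilon^M)$. Gronwall's inequality over a time $\varepsilon^{-N}$ yields
$$\|w\|\le C\varepsilon^{M-N}.$$

*Step 5: the uniform bound.* The function $\partial_t\psi$ solves the equation linearised at $\psi$. By (20) and (25), this is the equation of Lemma 2(iii) with $\|f\|\le C\varepsilon^{N+1}\|\partial_t\psi\|$. Directly from (1), $\|\Pi\partial_t\psi\|\le C\Lambda^2\le C\varepsilon^{-1}$. Hence
$$\|\partial_t\psi\|^2\le2Q_t(\partial_t\psi)+C\varepsilon^{-2}.$$
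Gronwall's inequality and Lemma 3 give $\|\partial_t\psi\|\le C\varepsilon^{-1}$. Equation (1) then bounds $\|\psi\|_{H^2}$, and hence $\|w\|_{H^2}$, by $C\varepsilon^{-2}$. By (17),
$$\|w\|_\infty\le C\varepsilon^{(M-N)/2-1}=C\varepsilon^{L+1/2}.$$

Thus (20) holds strictly for small $\varepsilon$, and by continuity it holds up to $t=\varepsilon^{-N}$. Estimates (15), (20) and (24) give (11). Finally, $\dot\vartheta+\omega=v^\vartheta+e^\vartheta=O(\delta)$. This proves the Theorem. ∎

## 5. Conclusions

We have shown that density engineering in the two-dimensional Gaussian ring trap can produce soliton pairs whose lifetime exceeds every power of $\xi/l_{\rm r}$, at fixed $r_0/\xi$. The protocol is to shape the barrier as in (9), and to remove it smoothly over a time between the radial and azimuthal time scales. Smooth errors in density and phase may be as large as any fixed positive power of the ring width. For mirror-symmetric protocols, the same lifetime holds for barriers arbitrarily close to a Gaussian.

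The result is asymptotic. We have not computed $\varepsilon_0$, so the Theorem gives no numerical lifetime at the value $l_{\rm r}/\xi=1.3$ simulated in [2]. It also does not cover the null set of resonant parameters, or continuous coupling to a thermal cloud.

## Appendix A: Absence of resonances

We prove Proposition 2. Let $J=(I_0,\dots,I_d)$ range over an arbitrary cube $[0,I_{\max}]^{d+1}$, with $I_{-n}=I_n$ and all other actions zero.

We use the following facts about the quasi-momentum $p(\lambda)$ of a finite-gap potential [22,24]. The discriminant $D=2\cos2\pi p$ is entire in $\lambda$ and analytic in the potential. The function $p$ is analytic off the open gaps, and equals $n/2$ at the position $\lambda_n$ of a closed gap. If $\Gamma_n$ encircles gap $n$, then
$$I_n=\frac i\pi\oint_{\Gamma_n}p\,d\lambda,\qquad p=\lambda+O(\lambda^{-1}),\qquad\mathcal H=-8\,[\lambda^{-3}]\,p,$$
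where $[\lambda^{-3}]$ denotes a Laurent coefficient at infinity. Finally,
$$\partial_\lambda p=\frac1Y\prod_{|j|\le d}(\lambda-\lambda_j^\bullet),\qquad Y^2=\prod_{|j|\le d}(\lambda-\lambda_j^-)(\lambda-\lambda_j^+),$$
where $\lambda_j^\pm$ are the gap edges and $\lambda_j^\bullet$ are the zeros of $\partial_\lambda D$.

Since $D$ does not depend on the phases of the $z_n$, it is analytic in any finite set of actions, including at zero. The coefficients of the two products are therefore analytic in $J$ on the closed cube.

*A formula for the frequencies.* Take $J$ in the interior of the cube. For the derivative $\partial$ with respect to any action,
$$Y\partial p=-\frac{Y\,\partial D}{4\pi\sin2\pi p}.$$
The function $\sin(2\pi p)/Y$ is entire, with simple zeros exactly at the closed gaps. Moreover, $\partial D$ vanishes at every gap that stays closed under the variation, and $\partial p=O(\lambda^{-1})$.

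For $|j|\le d$, it follows that $Y\,\partial p/\partial I_j$ is a polynomial of degree at most $2d$. These $2d+1$ polynomials form a basis, since the $\partial p/\partial I_j$ are dual to the contours $\Gamma_j$.

For $|n|>d$, the function $Y\,\partial p/\partial I_n$ has in addition a simple pole at $\lambda_n$, whose residue is fixed by $\partial I_n/\partial I_n=1$. Thus $\partial p/\partial I_n$ differs from
$$\pi_n(\lambda)=-\frac{Y(\lambda_n)}{2(\lambda-\lambda_n)Y(\lambda)}$$
by a combination of the $\partial p/\partial I_j$. The conditions $\partial I_j/\partial I_n=0$ fix this combination, and we obtain
$$\omega_n=-8[\lambda^{-3}]\pi_n-\sum_{|j|\le d}\omega_j\,\frac i\pi\oint_{\Gamma_j}\pi_n\,d\lambda. \tag{A1}$$
For $d=0$ we have $Y=p=\sqrt{\lambda^2-I_0}$, and (A1) gives the Bogoliubov spectrum
$$\nu_n=n^2\sqrt{1+4I_0/n^2}. \tag{A2}$$

Inverting $p$ near infinity shows that $\lambda_n/n$ is holomorphic in $(J,1/n)$. By (A1), so is $\omega_n$, up to a fixed power of $n$. Since $\omega_n-n^2$ is bounded and even in $n$, there is $n_0$ with
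$$\nu_n=n^2G(J,n^{-2})\qquad(n\ge n_0).$$
Here $G(J,x)$ is bounded and holomorphic for $|x|<2n_0^{-2}$ and $J$ in a connected complex neighbourhood of the cube.

*Linear independence.* Let $x_1,\dots,x_j\in[0,n_0^{-2}]$, with repetitions allowed. Consider the functions of $J$
$$\nu_1,\dots,\nu_{n_0-1},\quad G[x_1],\ G[x_1,x_2],\ \dots,\ G[x_1,\dots,x_j], \tag{A3}$$
where the brackets are divided differences in $x$. We claim that they are linearly independent.

Restrict a linear relation to $J=(I_0,0,\dots,0)$, with $I_0$ small. By (A2), some combination of evaluations at the points $n^{-2}$ ($n<n_0$) and of these divided differences annihilates $\sqrt{1+4I_0x}$. No Taylor coefficient of the square root vanishes, so the combination annihilates every power of $x$. By Hermite interpolation it is trivial.

*The measure estimate.* Let the $x_i$ vary, and take combinations $f$ of (A3) whose coefficient vector has unit length. These form a compact family of holomorphic functions that does not contain zero. So at each point of the cube, each $f$ has a derivative of uniformly bounded order that is uniformly bounded away from zero. The standard sublevel estimate for such functions [28, Sec. 3] gives
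$$\operatorname{meas}\{J:|f(J)|\le t\}\le Ct^{c},$$
with $C,c>0$ depending only on $j$ and the cube.

Now let $m$ have at most $j$ non-zero entries. Expand $\sum m_n\nu_n$ in a family (A3), taking as nodes $x_1,\dots,x_l$ the numbers $n^{-2}$ with $n\ge n_0$ and $m_n\ne0$. If there are no such nodes, some coefficient is a non-zero integer. Otherwise the highest divided difference has coefficient $m_nn^2\prod_{i<l}(x_l-x_i)$, where $x_l=n^{-2}$. In both cases the coefficient vector has length at least $|m|_*^{-4j}$. Therefore
$$\operatorname{meas}\Big\{J:\Big|\sum m_n\nu_n\Big|\le|m|_*^{-s}\Big\}\le C|m|_*^{-c(s-4j)} .$$
There are $O(A^{2j})$ such sequences with $|m|_*\le A$, so these measures are summable for large $s$. Each individual combination vanishes only on a null set. The Borel-Cantelli lemma gives (10) almost everywhere, for every $j$. ∎

## Appendix B: Low versus High Modes of the Ring

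We prove Lemma 2. Note that $\Lambda\to\infty$ and $\varepsilon\Lambda^2\to0$.

We use the Sylvester estimate [29]. If $S_1,S_2$ are self-adjoint with spectra at distance at least $\Lambda$, and $Y$ is bounded, then $S_1X-XS_2=Y$ has a unique bounded solution, and $\|X\|\le C\|Y\|/\Lambda$. The solution is $\int\varphi(s)e^{isS_1}Ye^{-isS_2}ds$, where $\|\varphi\|_{L^1}\le C/\Lambda$ and $\int\varphi(s)e^{isx}ds=1/x$ for $|x|\ge\Lambda$.

*(i)* Let $H_n$ be the restriction of $H$ to angular momentum $n$. These operators increase with $|n|$. Apply the IMS localisation formula to $H_0$, with a fixed partition of unity separating a neighbourhood of $r=1$ from the rest. Away from $r=1$, the potential is at least $c\varepsilon^{-2}$. Near $r=1$, the operator is unitarily equivalent to $\varepsilon^{-2}h+O(1)$.

Thus the second min-max value of $H_0$, and so of each $H_n$, is at least $c\varepsilon^{-2}$. On the other hand, (4) gives
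$$\|(H-n^2)\mathcal E[\chi e^{in\theta}]\|\le C\varepsilon(1+n^2).$$
The spectral theorem now identifies the lowest eigenvalue and eigenfunction of $H_n$ for $|n|\le\Lambda+2$. Monotonicity in $|n|$ excludes the other sectors.

*(ii)* By (i), $f=\mathcal E[\chi u]+o(1)\|f\|$ for a trigonometric polynomial $u$ of degree at most $\Lambda$. Let $\mathcal A_0$ act as $-in^2$ on $\Xi^\zeta_n$, and as zero on the other components. Both $\mathcal A-\mathcal A_0$ and $\mathcal L-i\partial_\theta^2$ are bounded. By (12), so is $\mathcal A_0T^{-1}-T^{-1}i\partial_\theta^2$, uniformly in $\vartheta$.

Complexify these real-linear operators, and apply the Sylvester estimate to the block of $T^{-1}$ from $|n|\le\Lambda$ to $|n|>\Lambda$. This block has norm $O(\Lambda^{-1})$. We may therefore take for $\Xi$ the truncation of $T^{-1}u$ to $|n|\le\Lambda$.

*(iii)* The vector $\mathbf w=(w,\bar w)$ solves $i\partial_t\mathbf w=(\mathbf H+\mathbf V)\mathbf w+(f,-\bar f)$, where
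$$\mathbf H=\begin{pmatrix}H&0\\0&-H\end{pmatrix},\qquad\mathbf V=\begin{pmatrix}V_1&V_2\\-\bar V_2&-V_1\end{pmatrix}.$$
By (i), $\Pi_+=\operatorname{diag}(1-\Pi,0)$ is a spectral projection of $\mathbf H$, and its part of the spectrum is at distance at least $\Lambda$ from the rest.

Split $\mathbf V=\mathbf V^{\rm d}+\mathbf V^{\rm o}$ into diagonal and off-diagonal blocks relative to $\Pi_+$. Suppose that $\mathbf V^{\rm o}=O(\Lambda^{-j})$ with all time derivatives, as is true for $j=0$. The Sylvester estimate gives $X=O(\Lambda^{-j-1})$, again with all time derivatives, such that $[\mathbf H,X]=-\mathbf V^{\rm o}$. This $X$ preserves the domain of $\mathbf H$. The substitution $\mathbf w=(1+X)\mathbf w'$ changes the generator to
$$\mathbf H+(1+X)^{-1}\big(\mathbf V^{\rm d}+\mathbf VX-i\dot X\big)=\mathbf H+\mathbf V^{\rm d}+O(\Lambda^{-j-1}).$$
After $m$ steps we have a transformation $S=1+O(\Lambda^{-1})$ for which the off-diagonal part is $O(\Lambda^{-m})$. Equivalently, $\mathbf P=S\Pi_+S^{-1}$ satisfies
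$$\dot{\mathbf P}+i[\mathbf H+\mathbf V,\mathbf P]=O(\Lambda^{-m}).$$

Set $Q_t(w)=\mathrm{Re}\langle\mathbf w,\sigma_3\mathbf P\mathbf w\rangle$, with $\sigma_3=\operatorname{diag}(1,-1)$. This has the stated form, since $\mathbf P=\Pi_+ +O(\Lambda^{-1})$. Because $\sigma_3(\mathbf H+\mathbf V)$ is self-adjoint,
$$\frac{d}{dt}Q_t(w)=\mathrm{Re}\big\langle\mathbf w,\sigma_3\big(\dot{\mathbf P}+i[\mathbf H+\mathbf V,\mathbf P]\big)\mathbf w\big\rangle+O(\|w\|\,\|f\|).$$
This proves the estimate for $H^2$ solutions, and its integrated form extends to $L^2$ solutions by density. ∎
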